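\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Kubo--Ando theorem for probability measures]{A Kubo--Ando theorem for probability measures and the range of generalized Karcher equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64, Secondary 46L54, 60B12}
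\keywords{operator mean, Karcher mean, shorted operator, quantum permutation}

\begin{abstract}
We classify the operator means of probability measures on the cone of positive definite operators. The only assumptions are monotonicity, congruence invariance, compatibility with direct sums and normalization. Every such mean is a shorted operator on a Fock space, given by a sequence of projections over the group algebras of the symmetric groups, and every such sequence occurs. We then determine how far generalized Karcher equations reach. When matrix coefficients are allowed, the limits of the resulting means are exactly the means invariant under quantum permutations. This is a proper subclass, and the Karcher mean is its only jointly homogeneous member. Finally, every operator mean is analytic in the measure, satisfies a central limit theorem with a dimension-free remainder, and obeys the strong law of large numbers under a first moment condition.
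\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be a separable complex Hilbert space, possibly finite dimensional, and let $\PP=\PP(E)$ be the cone of positive invertible operators on $E$. It carries the complete Thompson metric
\[
d_\infty(A,B)=\log\inf\{\alpha\geq1:\alpha^{-1}B\leq A\leq\alpha B\}.
\]
We write $\mathscr{P}(\PP)$ for the Radon probability measures supported in some order interval $[aI,bI]$ with $0<a<b$. A \emph{random operator} is a separably valued random variable with law in $\mathscr{P}(\PP)$, and $\EE$ denotes expectation.

Kubo and Ando \cite{kubo} derived a complete description of two-variable operator means from a few axioms: these means are the integrals of weighted harmonic means. Beyond two variables the subject has grown mainly through constructions, such as the Ando--Li--Mathias mean \cite{alm}, the power means \cite{limpalfia} and the Karcher mean $\Lambda$ \cite{lawsonlim}. P\'alfia \cite{palfia} placed the last two in one framework. For a probability measure $\nu$ on $[0,1]$ put
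\[
f(x)=\int_{[0,1]}\ell_s(x)\,d\nu(s),\qquad \ell_s(x)=\frac{x-1}{(1-s)x+s}.
\]
He proved that for $\mu\in\mathscr{P}(\PP)$ the \emph{generalized Karcher equation}
\begin{equation}\label{eq:gk}
\int_{\PP}f(X^{-1/2}AX^{-1/2})\,d\mu(A)=0
\end{equation}
has a unique solution $X=\Lambda_\nu(\mu)$ in $\PP$, which is monotone and congruence invariant. Lebesgue measure gives $f=\log$ and $\Lambda_\nu=\Lambda$. Hiai and Lim \cite{hiailim} obtained further means by repeated use of fixed point equations, and laws of large numbers have been proved for means of Karcher type \cite{limpalfia2,leka}.

P\'alfia's paper opens by pointing to the lack of a classification in several variables, and closes by asking how many means his equations produce. We study both matters for the following class.

\begin{definition}\label{D:mean}
An \emph{operator mean of probability measures}, briefly a \emph{mean}, is a family of maps $M:\mathscr{P}(\PP(E))\to\PP(E)$, one for each $E$, with the properties below. Here $M(A)$ is the value of $M$ at the law of the random operator $A$.
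\begin{itemize}
\item[(M1)] If $A\leq B$ almost surely, then $M(A)\leq M(B)$.
\item[(M2)] $M(C^*AC)=C^*M(A)C$ for every constant invertible $C:F\to E$.
\item[(M3)] $M(A\oplus B)=M(A)\oplus M(B)$.
\item[(M4)] $M(I)=I$.
\end{itemize}
We write $M_n(A_1,\dots,A_n)=M(\frac1n\sum_j\delta_{A_j})$.
\end{definition}

No continuity is assumed. Each $\Lambda_\nu$ is a mean, with (M3) following from uniqueness in \eqref{eq:gk}.

The closest earlier result on general means is in \cite{palfia2}. There a mean is regarded as an operator monotone function of a random variable and is realized as a Schur complement of a linear pencil; see also \cite{ptd} for finitely many variables. Such a formula leaves open which pencils give a function of the law alone. Our first theorem supplies parameters for which this is automatic.

Let $\Gamma$ be an orthogonal projection on a Hilbert space $\HH$, and let $\xi\in\ker\Gamma$. For a positive invertible operator $\bA$ on $\HH\otimes E$, the \emph{shorted operator} (cf.\ \cite{anderson}) $\Sh_{\Gamma,\xi}(\bA)$ on $E$ is defined by
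\begin{equation}\label{eq:short}
\ip{\Sh_{\Gamma,\xi}(\bA)x}{x}=\min_{u\in\Gamma\HH\otimes E}\ip{\bA(\xi\otimes x+u)}{\xi\otimes x+u}.
\end{equation}
Let $\CC[\mathfrak S_k]$ be the group $*$-algebra of the symmetric group.

\begin{definition}
A \emph{medium} consists of Hilbert spaces $W_0,W_1,\dots$, a unit vector $\xi\in W_0$, and self-adjoint projections
\[
\Gamma_k\in B(W_k\oplus W_{k-1})\otimes\CC[\mathfrak S_k],\qquad k\geq0,
\]
where $W_{-1}=0$ and $\Gamma_0\xi=0$. It is \emph{permutation-free} if $\Gamma_k\in B(W_k\oplus W_{k-1})\otimes1$ for all $k$.
\end{definition}

Let $A$ be a random operator on a probability space $\Omega$. Write $L=L^2(\Omega)=\CC1\oplus L_0$ and form the Fock space
\begin{equation}\label{eq:fock}
\HH=\bigoplus_{k\geq0}L\otimes W_k\otimes L_0^{\otimes k}
=\bigoplus_{k\geq0}(W_k\oplus W_{k-1})\otimes L_0^{\otimes k}.
\end{equation}
The second form comes from splitting the factor $L$ and placing its part $L_0$ in front of the other copies of $L_0$. In the first form, $A$ acts by multiplication on $L\otimes E$, which gives an operator $\bA$ on $\HH\otimes E$. In the second form, $\mathfrak S_k$ permutes the factors of $L_0^{\otimes k}$, so that $\Gamma=\bigoplus_k\Gamma_k$ is a projection on $\HH$. We put
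\[
M_\Gamma(A)=\Sh_{\Gamma,\xi}(\bA).
\]
For instance, if $W_0=\CC$ and all other $W_k$ vanish, then $\Gamma_1=0$ gives the arithmetic mean and $\Gamma_1=1$ gives the harmonic mean.

\begin{theorem}\label{main1}
Every medium defines a mean $M_\Gamma$, and every mean is of this form. For $\Omega=[0,1]$, the smallest closed subspace of $\HH$ that contains $\xi$ and is invariant under $\Gamma$ and $L^\infty(\Omega)$ is determined by the mean, up to a unitary preserving $\xi$, $\Gamma$ and the action of $L^\infty(\Omega)$.
\end{theorem}

To locate generalized Karcher equations in this class, we allow them a matrix coefficient. For an $r\times r$ matrix $C$ consider
\begin{equation}\label{eq:mk}
\int_{\PP}(A+C^*XC)^{-1}(A-X)\,d\mu(A)=0,\qquad X\in\PP(\CC^r\otimes E),
\end{equation}
where $A$ and $C$ stand for $I\otimes A$ and $C\otimes I$. If $r=1$ and $|C|^2=s/(1-s)$, this is \eqref{eq:gk} with $f=\ell_s$. We will see that \eqref{eq:mk} has a unique solution $X$, and that
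\[
K_{C,Q,\xi}(\mu)=\Sh_{Q,\xi}(X)
\]
is a mean for every projection $Q$ on $\CC^r$ and unit vector $\xi\in\ker Q$.

A \emph{quantum permutation} \cite{wang} is an $n\times n$ matrix $(u_{ij})$ of orthogonal projections on a separable Hilbert space, all of whose rows and columns sum to $I$. We call $M$ \emph{quantum symmetric} if, for all $n$ and all such matrices,
\[
M_n(A_1',\dots,A_n')=I\otimes M_n(A_1,\dots,A_n),\qquad A_i'=\sum_ju_{ij}\otimes A_j.
\]
For scalar $u_{ij}$ this is ordinary permutation invariance. Following \cite{alm}, we call $M$ \emph{jointly homogeneous} if $M(tA)=e^{\EE\log t}M(A)$ for all positive scalar random variables $t$ with $\log t$ bounded.

\begin{theorem}\label{main2}
For a mean $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is quantum symmetric;
\item[(ii)] $M$ is given by a permutation-free medium;
\item[(iii)] $M$ is a limit of means $K_{C,Q,\xi}$, uniformly for measures supported in any fixed order interval.
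\end{itemize}
All the means $\Lambda_\nu$ have these properties, and there are means that do not. The Karcher mean is the only jointly homogeneous mean that has them.
\end{theorem}

The Ando--Li--Mathias axioms are known not to single out one geometric mean. By Theorem~\ref{main2} they do so for means of measures, once permutations are replaced by quantum permutations.

The representation also gives limit theorems that hold for all means at once. Let $\mu_n=\frac1n\sum_{i=1}^n\delta_{A_i}$, where the $A_i$ are independent with law $\mu$. Put $\|A\|_*=\max\{\|A\|,\|A^{-1}\|\}$.

\begin{theorem}\label{main3}
Let $0<a<b$. There are $\varepsilon,c>0$, depending only on $a$ and $b$, such that the following holds for every mean $M$ and every $E$.
\begin{itemize}
\item[(1)] $M$ extends to a holomorphic function, bounded by $c$, of the complex Radon measures of mass one on $[aI,bI]$ that lie within total variation distance $\varepsilon$ of a probability measure.
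\item[(2)] Let $\mu$ be supported in $[aI,bI]$, and put $\psi_\mu(A)=\frac{d}{dt}M((1-t)\mu+t\delta_A)|_{t=0}$. Then $\int\psi_\mu\,d\mu=0$, $\|\EE M(\mu_n)-M(\mu)\|\leq c/n$, and
\[
\EE\Big\|\Big(M(\mu_n)-M(\mu)-\frac1n\sum_{i=1}^n\psi_\mu(A_i)\Big)x\Big\|^2\leq\frac{c\|x\|^2}{n^2},\qquad x\in E.
\]
In particular $\sqrt n\,(M(\mu_n)-M(\mu))x$ converges in law to a centered Gaussian vector.
\item[(3)] $M$ extends by truncation to all Radon probability measures on $\PP$ with $\int\|A\|_*\,d\mu<\infty$. For these, $d_\infty(M(\mu_n),M(\mu))\to0$ almost surely.
\end{itemize}
\end{theorem}

The scalar arithmetic and harmonic means show that the moment in (3) is needed for the class as a whole. For the Karcher mean a logarithmic moment suffices \cite{limpalfia2}.

Several of our tools come from elsewhere. Lemma~\ref{L:jensen} is the standard argument of Hansen and Pedersen \cite{hansen}. Proposition~\ref{P:network} is a version of the separation method of \cite{effros,palfia2}. Automatic continuity of law invariant concave functionals has a scalar precedent in \cite{jouini}, and Fock spaces built from representations of symmetric groups appear in \cite{guta}. Formula \eqref{eq:short} is the abstract form of an effective conductivity \cite{golden,milton}, which explains the word medium. In that subject \eqref{eq:mk} with $r=1$ is Bruggeman's equation. The related coherent potential approximation was linked to free probability in \cite{neu}, and analyticity of conductivities under Bernoulli perturbations was proved in \cite{duerinckx}. The division between Theorems~\ref{main1} and~\ref{main2} is modelled on the one between the classical and the free de Finetti theorem \cite{kostler}.

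Section~2 approximates a mean by finite networks, and Section~3 expands the mean of a medium over set partitions. Theorems~\ref{main1}, \ref{main2} and~\ref{main3} are proved in Sections~4, 5 and~6. Section~7 returns to two-variable means.

\section{Operator means and finite networks}
Let $M$ be a mean. By (M2) and (M4) it is positively homogeneous and fixes constants. Hence (M1) shows that $M(A)\in[aI,bI]$ if $A$ takes values there, and that
\begin{equation}\label{eq:nonexp}
d_\infty(M(A),M(B))\leq\operatorname{ess\,sup}d_\infty(A,B).
\end{equation}
The \emph{adjoint} $M^*(A)=M(A^{-1})^{-1}$ is again a mean.

\begin{lemma}\label{L:jensen}
For every bounded $V:F\to E$ and $\epsilon>0$,
\[
V^*M(A)V\leq M(V^*AV+\epsilon I).
\]
If $V$ is bounded below, the term $\epsilon I$ can be omitted. Moreover $M$ is concave as a function of the random operator.
\end{lemma}
\begin{proof}
First let $V$ be the inclusion of a subspace $F$. For a large constant $\lambda$ we have $A\leq(V^*AV+\epsilon I)\oplus\lambda I$ on $F\oplus F^\perp$. Now (M1) and (M3) give the inequality, and we can let $\epsilon\to0$ by \eqref{eq:nonexp}. Polar decomposition and (M2) extend it to every $V$ that is bounded below. Applied to $A\oplus I$ and the column $(V,\sqrt\epsilon I)$, this gives the general case. Applied to $A\oplus B$ and $(\sqrt tI,\sqrt{1-t}I)$, it gives concavity.
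\end{proof}

\begin{lemma}\label{L:tv}
Let $A,B$ take values in $[aI,bI]$, and suppose that $\Pr(A\neq B)\leq1/k$ for an integer $k\geq2$. Then $d_\infty(M(A),M(B))\leq2b/(ak)$.
\end{lemma}
\begin{proof}
The two laws can be written as $(1-\frac1k)\rho+\frac1k\alpha$ and $(1-\frac1k)\rho+\frac1k\beta$, with probability measures $\rho,\alpha,\beta$ on $[aI,bI]$. Let $R$ have law $\rho$, and let $J$ be independent of $R$ and uniform on $\{1,\dots,k\}$. Put $R_j=bI$ if $J=j$, and $R_j=R$ otherwise. All $R_j$ have the same law, so monotonicity and concavity give
\[
M(A)\leq M(R_1)=\frac1k\sum_jM(R_j)\leq M\Big(R+\frac bkI\Big)\leq\Big(1+\frac b{ak}\Big)M(\rho).
\]
The same estimate for $M^*$ and $B^{-1}$ reads $M(\rho)\leq(1+\frac b{ak})M(B)$. Finally exchange $A$ and $B$.
\end{proof}

We need two standard facts on shorted operators. From now on $\Gamma$ also denotes $\Gamma\otimes I$, and $\xi$ also denotes the map $x\mapsto\xi\otimes x$.

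\begin{lemma}\label{L:short}
Let $\xi\in\ker\Gamma$ be a unit vector. If $\bX=\bX^*$ and $\|\bX\|<1$, then
\begin{equation}\label{eq:neumann}
\Sh_{\Gamma,\xi}(I+\bX)=I+\sum_{m\geq1}(-1)^{m-1}\xi^*\bX(\Gamma\bX)^{m-1}\xi.
\end{equation}
Moreover $\Sh_{\Gamma,\xi}(\bA)^{-1}=\Sh_{\Gamma',\xi}(\bA^{-1})$, where $\Gamma'=I-\Gamma-\xi\xi^*$.
\end{lemma}
\begin{proof}
The minimizing vector $e$ in \eqref{eq:short} is characterized by $e-\xi x\in\ran\Gamma$ and $\Gamma\bA e=0$. It satisfies $\Sh_{\Gamma,\xi}(\bA)x=\xi^*\bA e$. For $\bA=I+\bX$ we have $e=\sum_{j\geq0}(-\Gamma\bX)^j\xi x$, which gives \eqref{eq:neumann}. In general $\bA e$ satisfies the characterization for $\bA^{-1}$ and $\Gamma'$, with $\xi^*\bA e$ in place of $x$. Since $\xi^*e=x$, the second claim follows.
\end{proof}

\begin{definition}
An \emph{$n$-network} consists of a finite dimensional Hilbert space $\mathcal V=V_1\oplus\dots\oplus V_n$ with coordinate projections $P_j$, a projection $Q$ on $\mathcal V$, and a unit vector $\xi\in\ker Q$. Its mean is
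\[
N(B_1,\dots,B_n)=\Sh_{Q,\xi}\Big(\sum_jP_j\otimes B_j\Big).
\]
\end{definition}

\begin{proposition}\label{P:network}
For each $n$ there is a sequence of $n$-networks whose means converge to $M_n$ at every $n$-tuple of positive definite matrices.
\end{proposition}
\begin{proof}
Network means and $M_n$ are nonexpansive for $d_\infty$, and the matrix tuples of all sizes have a countable dense subset. It therefore suffices to match $M_n$ on a given finite set of tuples. We may assume that this set contains the scalar tuple $(1,\dots,1)$.

Let $B^0$ be the direct sum of the given tuples, each $d\times d$ tuple being repeated $d$ times, and say that it acts on $\CC^D$. Let $v\in\CC^D$ have the $d$ standard basis vectors as its components in these $d$ copies. The function $h(B)=\ip{M_n(B)v}{v}$ on $\PP(\CC^D)^n$ is positive, homogeneous and concave. A supporting hyperplane at $B^0$ gives matrices $G_j\geq0$ with
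\[
h(B)\leq\sum_j\tr G_jB_j\quad\text{for all }B,\qquad h(B^0)=\sum_j\tr G_jB_j^0.
\]
Let $B$ be a tuple on a finite dimensional space $F$. Lemma~\ref{L:jensen}, applied to maps $Z:\CC^D\to F$, yields
\begin{equation}\label{eq:major}
\ip{M_n(B)x}{x}\leq\inf_{Zv=x}\sum_j\tr G_jZ^*B_jZ.
\end{equation}

To identify the right side, let $\mathcal U$ be the space of row vectors of length $D$, so that $Z\in\mathcal U\otimes F$. Put $\mathcal V=\mathcal U^n$ and $J\phi=(\phi G_j^{1/2})_j$. Let $Q$ be the projection onto $\{J\phi:\phi v=0\}$, and let $\xi=(I-Q)J\phi_0$, where $\phi_0v=1$. The vectors $(J\otimes I)Z$ with $Zv=x$ fill out $\xi\otimes x+Q\mathcal V\otimes F$. Hence the right side of \eqref{eq:major} is $\ip{N(B)x}{x}$, where $N(B)=\Sh_{Q,\xi}(\sum_jP_j\otimes B_j)$.

Thus $N\geq M_n$, and $Z=I$ shows that $\ip{N(B^0)v}{v}=h(B^0)$. Both functions respect direct sums. So at each given tuple the positive matrix $N-M_n$ has zero diagonal, and therefore vanishes. The scalar tuple gives $\|\xi\|^2=N(1,\dots,1)=1$.
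\end{proof}

\section{Media and moment expansions}
Fix a medium. A random operator with values in $[aI,bI]$ can be written as $A=\frac{a+b}2(I+X)$ with $\|X\|\leq\theta=\frac{b-a}{b+a}<1$. By \eqref{eq:neumann},
\begin{equation}\label{eq:series}
M_\Gamma(A)=\frac{a+b}2\Big(I+\sum_{m\geq1}T_m(X)\Big),\qquad\|T_m(X)\|\leq\theta^m,
\end{equation}
where $T_m(X)=(-1)^{m-1}\xi^*\bX(\Gamma\bX)^{m-1}\xi$.

Let $\pi$ be a partition of $\{1,\dots,m\}$ with $|\pi|$ blocks. Take one independent copy $X_B$ of $X$ for each block $B$, write $\pi(i)$ for the block containing $i$, and put
\[
\EE_\pi[X]=\EE\big[X_{\pi(1)}X_{\pi(2)}\cdots X_{\pi(m)}\big].
\]
The partition is \emph{crossing} if there are $i<j<k<l$ with $\pi(i)=\pi(k)\neq\pi(j)=\pi(l)$. Every noncrossing partition has a block that is an interval, and deleting this block leaves a noncrossing partition.

Write $\Gamma_k=\sum_g\gamma_{k,g}\otimes g$. Each coefficient $\gamma_{k,g}$ is a contraction, with four blocks relative to $W_k\oplus W_{k-1}$.

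\begin{lemma}\label{L:expand}
There are numbers $c(\pi)$, independent of $\Omega$, $E$ and $X$, such that
\[
T_m(X)=\sum_\pi c(\pi)\EE_\pi[X],
\]
the sum running over the partitions of $\{1,\dots,m\}$. Each $c(\pi)$ is a universal finite integer combination of numbers $\ip{\gamma_1\cdots\gamma_{m-1}\xi}{\xi}$, where the $\gamma_i$ are blocks of coefficients of $\Gamma_0,\dots,\Gamma_{m-1}$. For a permutation-free medium, $c(\pi)=0$ whenever $\pi$ is crossing.
\end{lemma}
\begin{proof}
Call the $k$th summand in the second form of \eqref{eq:fock} \emph{level} $k$. It is spanned, after tensoring with $E$, by vectors $w\otimes\phi$, where $\phi(\omega_1,\dots,\omega_k)$ is an $E$-valued function. If $w\in W_k$, then
\[
\bX(w\otimes\phi)=w\otimes(\EE X)\phi\ \oplus\ w\otimes(X(\omega_0)-\EE X)\phi,
\]
with components at levels $k$ and $k+1$. If $w\in W_{k-1}$ and $\EE_1$ denotes integration in $\omega_1$, then
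\[
\bX(w\otimes\phi)=w\otimes\EE_1[X(\omega_1)\phi]\ \oplus\ w\otimes\big(X(\omega_1)\phi-\EE_1[X(\omega_1)\phi]\big),
\]
with components at levels $k-1$ and $k$.

Expand $T_m(X)$ term by term using these formulas. Each application of $\bX$ puts one factor $X$ on the left. This factor is evaluated at a new variable or at the first current variable, which may then be integrated out. New variables enter at the front of the list. Each application of $\Gamma$ multiplies $w$ by a block and permutes the current variables. Finally $\xi^*$ selects level $0$, where all variables have been integrated out. So each term is $\pm\ip{\gamma_1\cdots\gamma_{m-1}\xi}{\xi}\EE_\pi[X]$ for some $\pi$.

Without permutations, a variable stays in front of all older variables until it is integrated out. Hence any variable that is used between two uses of another one is both introduced and integrated out between them. The resulting $\pi$ is noncrossing.
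\end{proof}

By \eqref{eq:series} and Lemma~\ref{L:expand}, $M_\Gamma(A)$ depends only on the law of $A$. Properties (M1)--(M4) are immediate from \eqref{eq:short}. Thus \emph{every medium defines a mean}.

\begin{lemma}\label{L:unique}
The mean $M_\Gamma$ determines the numbers $c(\pi)$, and the uniqueness statement of Theorem~\ref{main1} holds.
\end{lemma}
\begin{proof}
The mean determines $T_m(X)$ for self-adjoint $X$, as a Taylor coefficient of $t\mapsto M_\Gamma(I+tX)$. Since $T_m$ is a complex polynomial, it is then determined for all bounded matrix valued $X$. Take $\Omega=[0,1]$ and $X=\sum_{i=1}^m\phi_ie_{i,i+1}$, with $\phi_i\in L^\infty(\Omega)$ and matrix units $e_{i,i+1}$. The $(1,m+1)$ entry of $\EE_\pi[X]$ is
\begin{equation}\label{eq:forms}
\prod_{B\in\pi}\int\prod_{i\in B}\phi_i.
\end{equation}
These multilinear forms integrate $\phi_1\otimes\dots\otimes\phi_m$ against mutually singular measures on $[0,1]^m$. They are therefore linearly independent, which proves the first claim.

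The same entry of $T_m(X)$ is $\pm\ip{\phi_1\Gamma\phi_2\cdots\Gamma\phi_m\xi}{\xi}$. These numbers, for all $m$, give all inner products of the vectors $\phi_1\Gamma\phi_2\cdots\Gamma\phi_m\xi$, which span the subspace in Theorem~\ref{main1}. For two media with the same mean, sending each such vector to its counterpart defines the required unitary.
\end{proof}

\begin{proposition}\label{P:compact}
The set of all means $M_\Gamma$ is compact and metrizable for convergence of each coefficient $c(\pi)$. The means of permutation-free media form a closed subset. Convergence of the coefficients is equivalent to pointwise convergence at finitely supported measures of matrices, and also to uniform convergence for measures supported in any fixed order interval.
\end{proposition}
\begin{proof}
Given a sequence of media, take the ultraproducts of the spaces $W_k$, of the vectors $\xi$ and of the contractions $\gamma_{k,g}$ along a free ultrafilter. The relations
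\[
\gamma_{k,g}^*=\gamma_{k,g^{-1}},\qquad\gamma_{k,g}=\sum_h\gamma_{k,h}\gamma_{k,h^{-1}g},\qquad\Gamma_0\xi=0
\]
persist, and so does the vanishing of $\gamma_{k,g}$ for $g\neq1$. We obtain a medium whose coefficients $c(\pi)$ are, by Lemma~\ref{L:expand}, the ultralimits of the given ones. This proves compactness and closedness.

The uniform bound in \eqref{eq:series} shows that convergence of the coefficients implies uniform convergence. Finitely supported measures of matrices separate the means $M_\Gamma$, by \eqref{eq:nonexp} and the proof of Lemma~\ref{L:unique}. Together with compactness this gives the remaining implication.
\end{proof}

\section{Representation of operator means via sampling}
Media arise when a network is evaluated at independent samples.

\begin{lemma}\label{L:sample}
For every $n$-network with mean $N$ there is a medium such that $M_\Gamma(\mu)=\EE N(A_1,\dots,A_n)$, where the $A_j$ are independent with law $\mu$.
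\end{lemma}
\begin{proof}
On $\mathcal V\otimes L^{\otimes n}\otimes E$ consider the operator $\sum_jP_j\otimes A(\omega_j)$, the projection $Q\otimes I$ and the vector $\xi\otimes1$. The minimum in \eqref{eq:short} can be taken separately at each point of $\Omega^n$. So the shorted operator is $\EE N(A_1,\dots,A_n)$.

Use the Hoeffding decomposition $L^{\otimes n}=\bigoplus_TL_0^{\otimes T}$ over the subsets $T$ of $\{1,\dots,n\}$, with the factors in increasing order. In the summand $V_j\otimes L^{\otimes n}$, move the $j$th copy of $L$ to the front. This identifies $\mathcal V\otimes L^{\otimes n}$ with the first form of \eqref{eq:fock}, where
\[
W_k=\bigoplus_j\ \bigoplus_{|T|=k,\ j\notin T}V_j,
\]
and it turns our operator into $\bA$.

Attach the summand $(j,T)$ of $W_{k-1}$ to the set $T\cup\{j\}$. Then $W_k\oplus W_{k-1}=\bigoplus_{|T|=k}\mathcal V$. On $V_j\otimes L_0^{\otimes T}$ the factors have been reordered by a permutation $g_{j,T}\in\mathfrak S_k$, which moves $j$ to the front if $j\in T$ and is trivial otherwise. Hence $Q\otimes I$ acts on level $k$ as
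\[
\Gamma_k=\bigoplus_{|T|=k}\ \sum_{i,j}P_iQP_j\otimes g_{i,T}\,g_{j,T}^{-1}.
\]
This is a projection in $B(W_k\oplus W_{k-1})\otimes\CC[\mathfrak S_k]$ that does not depend on $\Omega$. Also $W_0=\mathcal V$ and $\Gamma_0=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
It remains to represent a given mean $M$.

\emph{Matrices.} Let $\mu$ range over the finitely supported measures of matrices. By Proposition~\ref{P:network}, Lemma~\ref{L:sample} and Proposition~\ref{P:compact}, for each $n$ the function
\[
\mu\mapsto\EE M_n(A_1,\dots,A_n)=\EE M(\mu_n)
\]
is given by a medium. Almost surely $\mu_n\to\mu$ in total variation, so $\EE M(\mu_n)\to M(\mu)$ by Lemma~\ref{L:tv} and bounded convergence. A second use of Proposition~\ref{P:compact} gives a medium with $M=M_\Gamma$ at all such $\mu$. By \eqref{eq:nonexp}, the equality extends to all random matrices.

\emph{Operators.} Let $A$ be a random operator on $E$, and let $R_l$ be finite rank projections increasing to $I$. Lemma~\ref{L:jensen} gives
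\[
R_lM(A)R_l\leq M(R_lAR_l)=M_\Gamma(R_lAR_l)\quad\text{on }R_lE.
\]
The multiplication operators of $R_lXR_l$ converge strongly to $\bX$. By \eqref{eq:series} the right side, extended by zero, converges strongly to $M_\Gamma(A)$. Hence $M\leq M_\Gamma$.

The projections $\Gamma_0'=I-\Gamma_0-\xi\xi^*$ and $\Gamma_k'=I-\Gamma_k$, $k\geq1$, form a medium, and $M_{\Gamma'}=(M_\Gamma)^*$ by Lemma~\ref{L:short}. So $M^*=M_{\Gamma'}$ on matrices. The argument just given shows that $M^*\leq(M_\Gamma)^*$ on operators, that is, $M\geq M_\Gamma$.
\end{proof}

From now on we may speak of the coefficients $c(\pi)$ of any mean.

\section{Generalized Karcher equations with matrix coefficients}
Call a medium \emph{stationary} if all the $W_k$ are one finite dimensional space $W$ and, for $k\geq1$, every $\Gamma_k$ is the projection onto one fixed subspace of $W\oplus W$. Such a medium is permutation-free.

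\begin{proposition}\label{P:karcher}
Equation \eqref{eq:mk} has a unique solution. The function $K_{C,Q,\xi}$ is the mean of the stationary medium with $W=\CC^r$, $\Gamma_0=Q$ and $\ran\Gamma_k=\{(Cy,y):y\in W\}$ for $k\geq1$.
\end{proposition}
\begin{proof}
Put $Y=C^*XC$. Since $A-X=(A+Y)-(X+Y)$, equation \eqref{eq:mk} is equivalent to $X=\Phi(X)$, where
\[
\Phi(X)=\big(\EE(A+Y)^{-1}\big)^{-1}-Y.
\]
The variational formula for the harmonic mean gives, for $w\in W\otimes E$,
\begin{equation}\label{eq:phi}
\ip{\Phi(X)w}{w}=\min_{y\in L_0\otimes W\otimes E}\EE\big[\ip{A(w+y)}{w+y}+\ip{XCy}{Cy}\big].
\end{equation}
So $\Phi$ is monotone and concave on positive semidefinite $X$, with values in $[aI,bI]$.

Suppose that $X$ and $X'$ are fixed points, and that the least $\lambda$ with $X\leq\lambda X'$ exceeds $1$. By concavity,
\[
X\leq\Phi(\lambda X')\leq\lambda\Phi(X')-(\lambda-1)\Phi(0)\leq\Big(\lambda-(\lambda-1)\frac ab\Big)X'.
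\]
This contradicts minimality. Hence $X\leq X'$, and by symmetry $X=X'$.

For existence, use the stationary medium in the statement. Define $X$ by letting $\ip{Xw}{w}$ be the minimum of $\ip{\bA(w+u)}{w+u}$ over $u\in\bigoplus_{k\geq1}\ran\Gamma_k$, where $w$ is placed at level $0$. Let $(Cy,y)$ be the component of $u$ at level $1$.

The operator $\bA$ is block diagonal in the first form of \eqref{eq:fock}. The block $k=0$ contributes $\EE\ip{A(w+y)}{w+y}$. The blocks $k\geq1$ form a copy of $\HH\otimes L_0$, and $\bA$ and the projections at levels $k\geq2$ act trivially on its last factor. In this copy we face the original minimum problem with $Cy$ in place of $w$, so these blocks contribute $\EE\ip{XCy}{Cy}$ after minimization. By \eqref{eq:phi}, $X=\Phi(X)$. Minimizing over the remaining level $0$ gives $M_\Gamma(\mu)=\Sh_{Q,\xi}(X)$.
\end{proof}

\begin{lemma}\label{L:dense}
The mean of a permutation-free medium with finite dimensional spaces $W_k$ is a limit of means $K_{C,Q,\xi}$.
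\end{lemma}
\begin{proof}
Each $c(\pi)$ depends on only finitely many $\Gamma_k$, so we may assume that $\Gamma_k=0$ for $k>p$. Put
\[
W=W_0\oplus\dots\oplus W_p,\qquad\mathcal N=\bigoplus_{k=1}^p\ran\Gamma_k\subseteq W\oplus W.
\]
Form the stationary medium of $\mathcal N$, with $\Gamma_0$ extended by zero. In its Fock space, the subspace $\bigoplus_{k\leq p}L\otimes W_k\otimes L_0^{\otimes k}$ contains $\xi$ and reduces both $\bA$ and the projection. On this subspace they agree with the original ones, so the mean is unchanged.

For the same reason we may replace $W$ by $W\oplus\CC^q$ and $\mathcal N$ by $\mathcal N\oplus\mathcal N'$, for any subspace $\mathcal N'\subseteq\CC^q\oplus\CC^q$. Taking $q$ large, we can arrange that $\dim\mathcal N=\dim W$. The graphs $\{(Cy,y)\}$ are dense among the subspaces of this dimension, and each $c(\pi)$ depends continuously on the projection onto $\mathcal N$. Now apply Propositions~\ref{P:karcher} and~\ref{P:compact}.
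\end{proof}

For $i=(i_1,\dots,i_m)\in\{1,\dots,n\}^m$, let $\delta_\pi(i)$ be $1$ if $i$ is constant on the blocks of $\pi$, and $0$ otherwise. By Lemma~\ref{L:expand}, the term of degree $m$ of $M_n(I+X_1,\dots,I+X_n)$ is
\begin{equation}\label{eq:cn}
\sum_ic_n(i)X_{i_1}\cdots X_{i_m},\qquad c_n=\sum_\pi c(\pi)n^{-|\pi|}\delta_\pi.
\end{equation}

The next step repeats the sampling argument of Section~4, with free copies in place of independent ones. It uses Voiculescu's free product construction \cite{vdn}.

\begin{proposition}\label{P:free}
If a mean $M$ has $c(\pi)=0$ for all crossing $\pi$, then $M$ is a limit of means $K_{C,Q,\xi}$.
\end{proposition}
\begin{proof}
Fix $n$. Let $T=(t_1,\dots,t_k)$ run over the words in $\{1,\dots,n\}$ in which neighbouring letters differ, including the empty word. Put $\mathcal K=\bigoplus_TL_0^{\otimes|T|}$. For a letter $j$, pairing each word $T$ that does not begin with $j$ with the word $jT$ gives
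\[
\mathcal K=L\otimes\bigoplus_{T:\,t_1\neq j}L_0^{\otimes|T|}.
\]
Let $X_j$ act on $\mathcal K\otimes E$ as multiplication by $X$ in this copy of $L$. Let $\varphi$ denote compression to the summand $E$ of the empty word.

Suppose that the level sets of $i$ form a noncrossing partition $\pi$. We claim that
\begin{equation}\label{eq:freemoment}
\varphi(X_{i_1}\cdots X_{i_m})=\EE_\pi[X].
\end{equation}
We use induction on the number of blocks, allowing constant operators on $E$ between the factors. Let $j$ be the letter of an interval block. The span $\mathcal K'$ of the words not containing $j$ reduces all factors outside this block. So the product over the block may be replaced by its compression to $\mathcal K'\otimes E$, which is its expectation. The same replacement is valid in $\EE_\pi[X]$, and the claim follows.

Given an $n$-network, consider on $\mathcal V\otimes\mathcal K\otimes E$ the operator $\sum_jP_j\otimes X_j$ and the projection $Q\otimes I$. They are $\bX$ and $\Gamma$ for the medium with
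\[
W_k=\bigoplus_j\ \bigoplus_{|T|=k,\ t_1\neq j}V_j,\qquad
W_k\oplus W_{k-1}=\bigoplus_{|T|=k}\mathcal V,\qquad
\Gamma_k=\bigoplus_{|T|=k}Q.
\]
No factors are reordered this time, so the medium is permutation-free and Lemma~\ref{L:dense} applies to it. Its term of degree $m$ is
\[
\sum_ic_N(i)\varphi(X_{i_1}\cdots X_{i_m}),\qquad
c_N(i)=(-1)^{m-1}\ip{P_{i_1}QP_{i_2}\cdots QP_{i_m}\xi}{\xi}.
\]

By \eqref{eq:neumann}, the $c_N(i)$ are the Taylor coefficients of the network mean. Along the sequence of Proposition~\ref{P:network} they converge to $c_n(i)$. Indeed, they are bounded, every limit point gives a power series for $M_n$, and distinct words in matrices of arbitrary size are linearly independent. So the closure of the set of means $K_{C,Q,\xi}$ contains a mean whose term of degree $m$ is
\[
\sum_{\pi\text{ noncrossing}}c(\pi)\,n^{-|\pi|}\sum_{i:\,\delta_\pi(i)=1}\varphi(X_{i_1}\cdots X_{i_m}).
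\]
Of the $n^{|\pi|}$ indices in the inner sum, all but a fraction of at most $m^2/n$ have exactly $\pi$ as their partition into level sets. All terms have norm at most $\|X\|_\infty^m$. By \eqref{eq:freemoment}, the expression tends to $\sum_\pi c(\pi)\EE_\pi[X]$ as $n\to\infty$. In view of \eqref{eq:series} and Proposition~\ref{P:compact}, $M$ lies in the closure.
\end{proof}

We quote the following description of the invariants of the quantum permutation group \cite{banicacollins,banicaspeicher}. Let $n\geq4$. If a function $\kappa$ on $\{1,\dots,n\}^m$ satisfies
\begin{equation}\label{eq:banica}
\sum_i\kappa(i)u_{i_1j_1}\cdots u_{i_mj_m}=\kappa(j)I
\end{equation}
for all $j$ and all quantum permutations $(u_{ij})$, then $\kappa$ is a linear combination of the $\delta_\pi$ with $\pi$ noncrossing.

\begin{proof}[Proof of the equivalences in Theorem~\ref{main2}]
Let (iv) be the condition that $c(\pi)=0$ for all crossing $\pi$. Then (iv)$\Rightarrow$(iii) is Proposition~\ref{P:free}. The implication (iii)$\Rightarrow$(ii) follows from Propositions~\ref{P:karcher} and~\ref{P:compact}, and (ii)$\Rightarrow$(iv) is part of Lemma~\ref{L:expand}.

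Assume (i). Comparing coefficients of words in \eqref{eq:cn} shows that $c_n$ satisfies \eqref{eq:banica}. For $n\geq m$ the functions $\delta_\pi$ are linearly independent, so (iv) follows by taking $n\geq\max\{m,4\}$.

Assume (iv), and let $X_i'=\sum_ju_{ij}\otimes X_j$. The projections in a row are mutually orthogonal, and the columns sum to $I$. Hence for operators $b_1,\dots,b_k$ on $E$,
\[
\sum_iX_i'(I\otimes b_1)X_i'\cdots(I\otimes b_k)X_i'=I\otimes\sum_jX_jb_1X_j\cdots b_kX_j.
\]
Removing interval blocks one at a time, we get $\EE_\pi[X']=I\otimes\EE_\pi[X]$ for every noncrossing $\pi$. By \eqref{eq:series} this gives (i).
\end{proof}

\begin{example}\label{ex:lambda}
Every $\Lambda_\nu$ is quantum symmetric. Indeed, let $X$ solve \eqref{eq:gk} for $A_1,\dots,A_n$, and put $X'=I\otimes X$. Then
\[
f(X'^{-1/2}A_i'X'^{-1/2})=\sum_ju_{ij}\otimes f(X^{-1/2}A_jX^{-1/2}).
\]
Summing over $i$ shows that $X'$ is the solution for $A_1',\dots,A_n'$.

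Similarly $X'\sigma A_i'=\sum_ju_{ij}\otimes(X\sigma A_j)$ for every Kubo--Ando mean $\sigma$. So quantum symmetry passes from $M$ to the deformed mean of \cite{hiailim}, which is the unique solution of $X=M(X\sigma A)$. It is also preserved by adjoints and by forming $M\sigma M'$.
\end{example}

\begin{example}\label{ex:cross}
Let $A!B$ be the harmonic mean of two operators, and put
\[
M(\mu)=\iint A!B\,d\mu(A)\,d\mu(B).
\]
This is a mean. We have $A!B=S-DS^{-1}D$ with $S=(A+B)/2$ and $D=(A-B)/2$. The term of degree four of $(I+X)!(I+Y)$ is therefore $-\frac1{16}(X-Y)(X+Y)^2(X-Y)$. The words $XYXY$ and $YXYX$ each have coefficient $\frac1{16}$, so $c(\{1,3\},\{2,4\})=\frac18$.

Hence $M$ is not quantum symmetric. It cannot be approximated by the means $\Lambda_\nu$ or $K_{C,Q,\xi}$, nor by anything built from them with the operations of Example~\ref{ex:lambda}.
\end{example}

The next proposition completes the proof of Theorem~\ref{main2}.

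\begin{proposition}
The Karcher mean is the only quantum symmetric, jointly homogeneous mean.
\end{proposition}
\begin{proof}
The Karcher mean is jointly homogeneous because $\log(tB)=(\log t)I+\log B$. Suppose that $M\neq\Lambda$ also has both properties. Let $d(\pi)$ be the difference of the coefficients of $M$ and $\Lambda$, which vanishes for crossing $\pi$. Let $m$ be the least degree in which $d\neq0$, and put $D(X)=\sum_\pi d(\pi)\EE_\pi[X]$, summed over the partitions of $\{1,\dots,m\}$. Then
\[
M(I+\epsilon X)-\Lambda(I+\epsilon X)=\epsilon^mD(X)+O(\epsilon^{m+1}).
\]
Apply (M2) with $C=I+\epsilon B/2$, where $B$ is constant and self-adjoint. Apply joint homogeneity with $t=1+\epsilon\phi$, where $\phi$ is a bounded real random variable. The terms of order $\epsilon^m$ give
\[
D(X+B)=D(X),\qquad D(X+\phi I)=D(X).
\]

The first identity says that $D(X)=D(X-\EE X)$. Since partitions with a singleton do not contribute to the right side, some $\pi$ without singletons has $d(\pi)\neq0$. Among these choose $\pi$ with the fewest interval blocks. It is noncrossing, so it has an interval block $J=\{p,\dots,p+k-1\}$, and $k\geq2$.

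Differentiate the second identity in the direction $\phi$, put $X=\sum_{i=1}^{m-1}\phi_ie_{i,i+1}$, and take the $(1,m)$ entry. Linear independence of the forms \eqref{eq:forms} gives
\begin{equation}\label{eq:insert}
\sum_{j=1}^md(\tau_j)=0
\end{equation}
for every partition $\tau$ of $\{1,\dots,m-1,*\}$. Here $\tau_j$ is the partition of $m$ ordered points obtained by inserting $*$ in position $j$.

Choose $\tau$ with $\tau_p=\pi$. Then $\tau_j=\pi$ for the $k$ values $j\in J$. For any other $j$, the partition $\tau_j$ still has no singletons, and the block of $*$ is no longer an interval. No other block has become an interval, since the remaining $k-1\geq1$ points of $J$ have not moved relative to the other blocks. So $d(\tau_j)=0$ by minimality. Now \eqref{eq:insert} reads $k\,d(\pi)=0$, a contradiction.
\end{proof}

\section{Analyticity and limit theorems}
In this section $M=M_\Gamma$ is an arbitrary mean. Constants depend only on $a$ and $b$.

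\begin{proof}[Proof of Theorem~\ref{main3}(1)]
By Lemma~\ref{L:expand}, $T_m$ is a continuous polynomial of degree at most $m$ in the law $\mu$, and so it is defined for complex measures. On probability measures its norm is at most $\theta^m$.

A complex measure $\eta$ of mass zero can be written as $\sum_{i=1}^4z_i\alpha_i$, with probability measures $\alpha_i$, $|z_i|\leq\|\eta\|$ and $\sum_iz_i=0$. Put
\[
\mu(t)=\prod_{i=1}^4(1-t_i)\,\mu+\sum_{i=1}^4t_i\prod_{j>i}(1-t_j)\,\alpha_i.
\]
For $t\in[0,1]^4$ this is a probability measure, and $T_m(\mu(t))$ has degree at most $m$ in each $t_i$.

By Bernstein's inequality, a polynomial of degree at most $m$ that is bounded by $1$ on $[0,1]$ is bounded by $\rho^m$ inside the ellipse with foci $0,1$ and parameter $\rho>1$. Take $\rho=\theta^{-1/8}$ and apply this in each variable. We get $\|T_m(\mu(t))\|\leq\theta^{m/2}$ for all $t$ in a fixed neighbourhood of $0$ in $\CC^4$.

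Finally $\mu+\eta=\mu(t)$ for $t_i=z_i/(1-\sum_{j>i}z_j)$, and this $t$ lies in the neighbourhood once $\|\eta\|<\varepsilon$. So the series \eqref{eq:series} converges uniformly on the stated set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(2)]
By (1) and Cauchy's estimates, the first three derivatives of $M$ are uniformly bounded on the probability measures. Let $\Phi$ be either $M$ or one of the functions $\Phi_B=DM(\cdot)[\delta_B-\mu]$ with $B\in[aI,bI]$. For every probability measure $\rho$ on $[aI,bI]$,
\begin{equation}\label{eq:center}
\int D\Phi(\rho)[\delta_A-\mu]\,d\mu(A)=0.
\end{equation}
This holds term by term in \eqref{eq:series}, by Fubini's theorem, and the differentiated series converge uniformly. In particular $\int\psi_\mu\,d\mu=0$.

The probability measures $\rho_j=\mu+\frac1n\sum_{i\leq j}(\delta_{A_i}-\mu)$ lead from $\rho_0=\mu$ to $\rho_n=\mu_n$. Taylor's formula at each step gives
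\begin{equation}\label{eq:mart}
\Phi(\rho_j)-\Phi(\mu)=\frac1n\sum_{i\leq j}D\Phi(\rho_{i-1})[\delta_{A_i}-\mu]+O(1/n),
\end{equation}
with a deterministic bound on the norm of the error. By \eqref{eq:center} the summands are bounded martingale differences. Taking $\Phi=M$ and $j=n$ gives the bound on $\EE M(\mu_n)-M(\mu)$. Taking $\Phi=\Phi_B$, orthogonality of martingale differences in $L^2(E)$ gives
\begin{equation}\label{eq:var}
\EE\|(\Phi_B(\rho_j)-\Phi_B(\mu))x\|^2=O(\|x\|^2/n),
\end{equation}
uniformly in $B$ and $j$.

Since $\psi_\mu(B)=\Phi_B(\mu)$, formula \eqref{eq:mart} for $M$ shows that the remainder in (2) equals
\[
\frac1n\sum_{i=1}^n\big(\Phi_{A_i}(\rho_{i-1})-\Phi_{A_i}(\mu)\big)x+O(\|x\|/n).
\]
These summands are again martingale differences. As $A_i$ is independent of $\rho_{i-1}$, each has second moment $O(\|x\|^2/n)$ by \eqref{eq:var}. This proves the estimate. The last assertion follows from the central limit theorem in $E$.
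\end{proof}

For unbounded supports we need a form of Lemma~\ref{L:tv} that does not involve the size of the support.

\begin{lemma}\label{L:tail}
Let the random operators $A,B$ agree outside an event $S$. Suppose that $\|A\|_*\leq R$ on an event $G$, disjoint from $S$, with $\Pr(G)\geq\frac12$. Then
\[
d_\infty(M(A),M(B))\leq2R\,\EE\big[(\|A\|_*+\|B\|_*)1_S\big].
\]
\end{lemma}
\begin{proof}
For every sub-$\sigma$-algebra $\mathcal G$ we have
\[
M(B)\leq M(\EE[B\mid\mathcal G]).
\]
Indeed, the Fock space built on $L^2(\mathcal G)$ is a subspace of $\HH$ that contains $\xi$ and reduces $\Gamma$. On it the quadratic forms of $B$ and $\EE[B\mid\mathcal G]$ coincide, and restricting \eqref{eq:short} to it can only increase the minimum.

Let $Z=A$ outside $S$. On $S$, let $Z$ be an independent sample from the conditional law of $A$ given $G$, enlarging $\Omega$ if necessary. Let $\mathcal G$ be generated by $Z$ and the event $G\cup S$. Outside $G\cup S$ we have $\EE[B\mid\mathcal G]=Z$. On $G\cup S$ we have $Z\geq I/R$, and so
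\[
\EE[B\mid\mathcal G]=\frac{\Pr(G)Z+\EE[B1_S]}{\Pr(G\cup S)}\leq\big(1+2R\,\EE[\|B\|1_S]\big)Z.
\]
Hence $M(B)\leq(1+2R\,\EE[\|B\|1_S])M(Z)$. The same argument for $M^*$, $A^{-1}$ and $Z^{-1}$ gives $M(Z)\leq(1+2R\,\EE[\|A^{-1}\|1_S])M(A)$. Combine these two inequalities, and then exchange $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(3)]
Choose $R$ with $\mu\{\|A\|_*\leq R\}\geq\frac34$. For compact $K\subseteq\PP$, let $q_K(A)=A$ if $A\in K$, and $q_K(A)=I$ otherwise. For $0<\epsilon<\frac1{16}$, call $K$ \emph{good} if $\int_{\PP\setminus K}\|A\|_*\,d\mu\leq\epsilon$. Good sets exist because $\mu$ is Radon.

By Lemma~\ref{L:tail}, the means of $(q_K)_*\mu$ for two good sets are within distance $8R\epsilon$. They therefore converge as $K$ increases, and we define $M(\mu)$ to be the limit. The same lemma shows that this agrees with the old value when $\mu\in\mathscr{P}(\PP)$.

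Fix a good $K$. Lemma~\ref{L:tail} and the scalar strong law give, almost surely,
\[
\limsup_nd_\infty\big(M(\mu_n),M((q_K)_*\mu_n)\big)\leq4R\epsilon.
\]
Choose a Borel map $q$ with finitely many values and $d_\infty(q,q_K)\leq\epsilon$ everywhere. By Lemma~\ref{L:tv}, $M(q_*\mu_n)\to M(q_*\mu)$ almost surely. Together with \eqref{eq:nonexp}, this gives
\[
\limsup_nd_\infty(M(\mu_n),M(\mu))\leq(12R+2)\epsilon\quad\text{almost surely}.
\]
Now let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Conclusion}
We return to the closing question of \cite{palfia} about two-variable means. Say that a Kubo--Ando mean $\sigma$ \emph{extends with weight} $w\in(0,1)$ if
\[
A\sigma B=M((1-w)\delta_A+w\delta_B)
\]
for some mean $M$. Let $g(x)=1\sigma x$ be its representing function. By \cite{kubo}, $g=\int_{[0,1]}h_s\,d\beta(s)$ for a probability measure $\beta$, where $h_s(x)=x/((1-s)x+s)$.

\begin{proposition}\label{P:two}
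\begin{itemize}
\item[(1)] Every mean agrees, at all measures with two atoms, with one limit of means $K_{C,Q,\xi}$.
\item[(2)] A Kubo--Ando mean extends with weight $\frac12$ if and only if it is symmetric.
\item[(3)] If $\sigma$ extends with weight $w$, then $g'(1)=w$. If also $g''(1)\neq0$, then $-g'''(1)/(3g''(1))$ lies between $w$ and $1-w$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) If $\Omega$ has two points, then $\dim L_0=1$ and $\mathfrak S_k$ acts trivially on $L_0^{\otimes k}$. So each $\Gamma_k$ may be replaced by the projection $\sum_{g\in\mathfrak S_k}\gamma_{k,g}$. The new medium is permutation-free, and Theorem~\ref{main2} applies.

(2) Symmetry is clearly necessary. If $\sigma$ is symmetric, then $g=\int\frac12(h_s+h_{1-s})\,d\beta(s)$. With $\lambda_s=4s(1-s)$,
\[
\frac{h_s(x)+h_{1-s}(x)}2=\Big(\lambda_s\frac{1+x^{-1}}2+(1-\lambda_s)\frac2{1+x}\Big)^{-1}.
\]
Hence $\sigma$ is extended by the mean
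\[
M(A)=\int_{[0,1]}\big(\lambda_s\,\EE A^{-1}+(1-\lambda_s)(\EE A)^{-1}\big)^{-1}d\beta(s).
\]

(3) Let $S$ be the compression of $\Gamma_1$ to $W_0$. Put $c_2=\ip{S\xi}{\xi}$ and $c_3=\|S\xi\|^2$, so that $0\leq c_3\leq c_2$. For a centered scalar $X$, the formulas in the proof of Lemma~\ref{L:expand} give
\[
T_1=0,\qquad T_2=-c_2\,\EE X^2,\qquad T_3=c_3\,\EE X^3.
\]
Let $A$ take the values $1$ and $1+y$ with probabilities $1-w$ and $w$. Writing $A=(1+wy)(1+X)$, we find
\[
g(1+y)=1+wy-w(1-w)\big[c_2y^2-(wc_2+(1-2w)c_3)y^3\big]+O(y^4).
\]
So the ratio in (3) equals $w+(1-2w)c_3/c_2$.
\end{proof}

\begin{remark}
The bound in (3) is the analogue of Miller's bounds for cell materials \cite{miller}. If $g$ is a convex combination of $1$, $x$ and $h_s$ in which $h_s$ really occurs, with $0<s<1$, then the ratio equals $1-s$. Taking $s$ small, we obtain for every $w\in(0,1)$ Kubo--Ando means with $g'(1)=w$ that have no extension to probability measures at all. In particular they are not two-variable cases of any $\Lambda_\nu$, as P\'alfia expected. By (1), on the other hand, every Kubo--Ando mean that has an extension is a limit of two-variable means obtained from \eqref{eq:mk}.

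Two matters are not settled here. For $w\neq\frac12$ we have no description of the extendable means directly in terms of $g$. Also, \cite{palfia} allows the function $f$ in \eqref{eq:gk} to be correlated with $A$. The resulting solutions are not functions of the law of $A$ alone, and so they fall outside Definition~\ref{D:mean}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{anderson} W. N. Anderson and G. E. Trapp, \emph{Shorted operators II}, SIAM J. Appl. Math. 28 (1975), 60--71.

\bibitem{alm} T. Ando, C.-K. Li and R. Mathias, \emph{Geometric means}, Linear Algebra Appl. 385 (2004), 305--334.

\bibitem{banicacollins} T. Banica and B. Collins, \emph{Integration over quantum permutation groups}, J. Funct. Anal. 242 (2007), 641--657.

\bibitem{banicaspeicher} T. Banica and R. Speicher, \emph{Liberation of orthogonal Lie groups}, Adv. Math. 222 (2009), 1461--1501.

\bibitem{duerinckx} M. Duerinckx and A. Gloria, \emph{Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius--Mossotti formulas}, Arch. Ration. Mech. Anal. 220 (2016), 297--361.

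\bibitem{effros} E. G. Effros and S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997), 117--152.

\bibitem{golden} K. Golden and G. Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. 90 (1983), 473--491.

\bibitem{guta} M. Gu\c{t}\u{a} and H. Maassen, \emph{Symmetric Hilbert spaces arising from species of structures}, Math. Z. 239 (2002), 477--513.

\bibitem{hansen} F. Hansen and G. K. Pedersen, \emph{Jensen's inequality for operators and L\"owner's theorem}, Math. Ann. 258 (1982), 229--241.

\bibitem{hiailim} F. Hiai and Y. Lim, \emph{Operator means of probability measures}, Adv. Math. 365 (2020); arXiv:1901.03858.

\bibitem{jouini} E. Jouini, W. Schachermayer and N. Touzi, \emph{Law invariant risk measures have the Fatou property}, Adv. Math. Econ. 9 (2006), 49--71.

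\bibitem{kostler} C. K\"ostler and R. Speicher, \emph{A noncommutative de Finetti theorem: invariance under quantum permutations is equivalent to freeness with amalgamation}, Comm. Math. Phys. 291 (2009), 473--490.

\bibitem{kubo} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. 246 (1980), 205--224.

\bibitem{lawsonlim} J. Lawson and Y. Lim, \emph{Karcher means and Karcher equations of positive definite operators}, Trans. Amer. Math. Soc. Ser. B 1 (2014), 1--22.

\bibitem{leka} Z. L\'eka and M. P\'alfia, \emph{Strong law of large numbers for generalized operator means II}, arXiv:2608.30554.

\bibitem{limpalfia} Y. Lim and M. P\'alfia, \emph{Matrix power means and the Karcher mean}, J. Funct. Anal. 262 (2012), 1498--1514.

\bibitem{limpalfia2} Y. Lim and M. P\'alfia, \emph{Strong law of large numbers for the $L^1$-Karcher mean}, J. Funct. Anal. 279 (2020).

\bibitem{miller} M. N. Miller, \emph{Bounds for effective electrical, thermal, and magnetic properties of heterogeneous materials}, J. Math. Phys. 10 (1969), 1988--2004.

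\bibitem{milton} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{neu} P. Neu and R. Speicher, \emph{Rigorous mean-field model for coherent-potential approximation: Anderson model with free random variables}, J. Stat. Phys. 80 (1995), 1279--1308.

\bibitem{palfia} M. P\'alfia, \emph{Operator means of probability measures and generalized Karcher equations}, Adv. Math. 289 (2016), 951--1007.

\bibitem{palfia2} M. P\'alfia, \emph{Analytic lifts of operator concave functions}, Adv. Math. 408 (2022); arXiv:2009.12515.

\bibitem{ptd} J. E. Pascoe and R. Tully-Doyle, \emph{Free Pick functions: representations, asymptotic behavior and matrix monotonicity in several noncommuting variables}, J. Funct. Anal. 273 (2017), 283--328.

\bibitem{vdn} D. V. Voiculescu, K. J. Dykema and A. Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

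\bibitem{wang} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. 195 (1998), 195--211.

\end{thebibliography}

\end{document}
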